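\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mE}{\mathbf E}
\newcommand{\mP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pl}{\mathsf p}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Last passage in a layered environment]{Gaussian fluctuations for
last passage percolation in a layered random environment in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider directed last passage percolation on $\Z^d$ in which every
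horizontal layer has a randomly chosen weight distribution. The
distributions are arbitrary apart from a uniform exponential moment. In
every dimension we find the limit law of the passage time, centered by the
limit shape and divided by $\sqrt n$, in all directions where the shape
contains no half-line. The limit is the minimum of a continuous Gaussian
field over the supporting slopes, and so it is Gaussian in almost all of
these directions. We also determine when the variance is positive. The
proof uses no planarity, solvability or curvature.
\end{abstract}
\maketitle

\section{Introduction}

This paper proves a central limit theorem for last passage percolation with
general weights in a layered random environment, in every dimension $d\ge2$.

In the plane the model is a line of queues. Station $j$ has independent
service times of law $F_j$, and the laws $F_j$ are themselves drawn
independently at the outset. Departure times are then maximal weights of
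nondecreasing lattice paths \cite{GW}. In $d$ dimensions we give the law
$F_j$ to all the sites of the $j$th horizontal hyperplane. Let $T_n(v)$ be
the maximal weight of a path that crosses $n$ layers with horizontal
displacement $v$. To first order $T_n(\lfloor n\theta\rfloor)$ equals
$n\psi(\theta)$, for a concave function $\psi$.

For $d=2$, Lin and Sepp\"al\"ainen \cite{LS} studied $\psi$ near the axes
for general weights, extending work of Martin \cite{Mar}. Close to the
vertical axis the environment is averaged, while close to the horizontal
axis the best rows dominate. Their paper leaves fluctuations aside. For a
solvable planar Bernoulli model, Gravner, Tracy and Widom
\cite{GTW1,GTW2} had found two regimes. In the \emph{pure} regime the
fluctuations are Gaussian, of order $\sqrt n$, and due to the environment.
In the other regime the shape is linear and the extreme rows take over.

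Our aim is to show that the pure regime is universal, with respect to both
the weights and the dimension. If $\psi$ is not affine on any half-line
from $\theta$, then
\[
 \frac{T_n(\lfloor n\theta\rfloor)-n\psi(\theta)}{\sqrt n}
 \ \Longrightarrow\ \min_{\lambda\in\partial\psi(\theta)}W(\lambda)
\]
for a continuous Gaussian field $W$. For $d\ge3$ we know of no earlier
limit law for this model in a fixed interior direction, for any choice of
nondegenerate weights.

The obstacle is that the standard estimates are too large. Concentration
bounds the effect of the individual weights only by $\sqrt n$, and the
passage time is additive over slabs only up to $\sqrt n$ times
logarithms. Both errors must be brought below $\sqrt n$, and by enough to be
summable over dyadic scales. We gain a factor $\exp(-c\sqrt{\log n})$.

The idea is the following. If the variance in a fixed environment were
almost linear, the Efron--Stein inequality would be almost an equality
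between two scales. The passage time would then be close to a sum of
independent contributions of thin slabs, and so it would be
anticoncentrated. This rules out ties between distant corridors, so a thin
slab can act only through one corridor. But inserting a few new layers shows
that sliding a slab sideways hardly changes the passage time. These two
conclusions are incompatible.

\medskip
{\sl Further remarks on the literature.}
For exponential rows in the plane the shape was computed in \cite{SK}.
Fluctuations of solvable inhomogeneous models are treated in \cite{Em}.
Gaussian limits are known when geodesics are confined, to a thin cylinder
\cite{CD} or to a defect line \cite{BSaS}. A minimum of Gaussians at a
corner of a limit shape occurs in \cite{BC}. Deducing a central limit
theorem from approximate additivity is classical \cite{Ish}.

For i.i.d.\ lattice weights, hypercontractivity gives variance
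$O(n/\log n)$ \cite{BKS,Gr}. That gain is not summable in the sense we
need. For rotationally invariant first passage models it has been improved
by multiscale arguments \cite{BSiS}; see also \cite{AB}. Two of our steps
adapt ideas of Alexander. Lemma \ref{lem:hull} is a layered form of his
convex hull approximation \cite{Al1}, and Section \ref{sec:plane} reduces
entropy by rerouting paths through a sparse net, as in \cite{Al2}. The
choice of endpoints in that section is Ekeland's variational principle
\cite{Ek}.

\medskip
{\sl Organization of the paper.}
The results are stated in Section \ref{sec:main}. Section \ref{sec:coarse}
collects estimates that lose logarithms, and Section \ref{sec:var} proves
the key variance bound. Sections \ref{sec:plane}, \ref{sec:point} and
\ref{sec:pos} prove the three theorems in turn.

\medskip
{\sl Some frequently used notation.}
We put $m=d-1$ and $\one=(1,\dots,1)\in\R^m$. The norm $|v|$ is the $\ell^1$
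norm. Inequalities and rounding of vectors are coordinatewise. Intervals
$I=[a,b)$ consist of integers, and $|I|=b-a$. The constants $c,C>0$ change
from line to line.

\section{Main results}\label{sec:main}

Let $\{F_j\}_{j\in\Z}$ be i.i.d.\ random probability distributions on $\R$.
We assume that for some $\kappa>0$
\begin{equation}\label{ass}
 \operatorname{ess\,sup}\int e^{\kappa|s|}\,dF_0(s)<\infty .
\end{equation}
Given the environment $\omega=\{F_j\}$, the weights $X(x,j)$,
$(x,j)\in\Z^m\times\Z$, are independent and $X(x,j)\sim F_j$. We write
$P^\omega,E^\omega,\Var^\omega$ for the conditional (quenched) law and
$\mP,\mE,\Var$ for the joint law. The mean of $F_j$ is $\mu_j$.

For $I=[a,b)$ and $x\le y$, let $T_I(x,y)$ be the maximal weight of a
nondecreasing nearest-neighbor path from $(x,a)$ to $(y,b-1)$, endpoints
included. For consecutive intervals,
\begin{equation}\label{comp}
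 T_{I\cup I'}(x,x')=\max_{x\le y\le x'}\{T_I(x,y)+T_{I'}(y,x')\}.
\end{equation}
Put $T_n(v)=T_{[0,n)}(0,v)$ and $G_I(v)=E^\omega T_I(0,v)$. A union bound
over paths, and prolonging a path inside its last layer, give
\begin{equation}\label{elem}
 |G_I(v)|\le C(|I|+|v|),\qquad G_I(y)\ge G_I(v)-C|y-v|\quad(y\ge v).
\end{equation}
By superadditivity,
$\psi(\theta)=\lim n^{-1}\mE T_n(\lfloor n\theta\rfloor)$ exists and is
concave on $(0,\infty)^m$, and
\[
 f(\lambda):=\sup_\theta\{\psi(\theta)-\lambda\cdot\theta\}
 =\sup_{n,v}\ n^{-1}\{\mE T_n(v)-\lambda\cdot v\}.
\]
For $d=2$, $\psi(\theta)$ is the function $\Psi(\theta,1)$ of \cite{LS}. Let
$\Lambda$ be the interior of $\{f<\infty\}$. It contains every $\lambda$
whose coordinates are all large, and $\Lambda+\R_+^m=\Lambda$.

We begin with passage times to a hyperplane. For $\lambda\in\Lambda$ set
\[
 Z_n(\lambda)=\sup_{v}\{T_n(v)-\lambda\cdot v\},\qquad
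 z_I(\lambda)=\sup_v\{G_I(v)-\lambda\cdot v\},\qquad z_n=z_{[0,n)} .
\]
When $d=2$, $Z_n(\lambda)$ has the law of the stationary sojourn time in
$n$ stations fed by arrivals with spacing $\lambda$.

\begin{thm}\label{thm:plane}
There is a continuous centered Gaussian field
$\{W(\lambda):\lambda\in\Lambda\}$ such that
\[
 n^{-1/2}\bigl(Z_n(\lambda)-nf(\lambda)\bigr)\Longrightarrow W(\lambda)
\]
in finite-dimensional distributions, and
$n^{-1}\Var Z_n(\lambda)\to\sigma^2(\lambda):=\Var W(\lambda)$. Moreover,
uniformly on compact subsets of $\Lambda$,
\begin{equation}\label{rate}
 |nf(\lambda)-\mE Z_n(\lambda)|^2+\mE\Var^\omega Z_n(\lambda)
 \le Cn\,e^{-c\sqrt{\log n}} .
\end{equation}
\end{thm}

Call $\theta\in(0,\infty)^m$ \emph{pure} if $\psi$ is not affine on any
half-line that starts at $\theta$. In the plane this excludes exactly the
linear sector next to the horizontal axis, if there is one. The
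superdifferential of $\psi$ is
$\partial\psi(\theta)=\{\lambda:f(\lambda)+\lambda\cdot\theta=\psi(\theta)\}$.

\begin{thm}\label{thm:point}
Let $\theta$ be pure and $v_n=\lfloor n\theta\rfloor$. Then
$\partial\psi(\theta)\subset\Lambda$ and
\[
 n^{-1/2}\bigl(T_n(v_n)-n\psi(\theta)\bigr)\Longrightarrow
 \min_{\lambda\in\partial\psi(\theta)}W(\lambda).
\]
The means converge too, and $\mE|T_n(v_n)-E^\omega T_n(v_n)|=o(\sqrt n)$.
In particular the limit is $\mathcal N(0,\sigma^2(\nabla\psi(\theta)))$ if
$\psi$ is differentiable at $\theta$, hence for almost every pure $\theta$.
\end{thm}

Bounded flat pieces of $\psi$ are allowed. We do not prove that $\psi$ is
differentiable everywhere. For planar i.i.d.\ weights this was shown
recently in \cite{JRS}.

The variance vanishes only when no finite arrangement of layers does better
than the random one.

\begin{thm}\label{thm:pos}
Let $\lambda\in\Lambda$.

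{\rm(a)} For every $t\ge1$,
$\sigma^2(\lambda)\ge t^{-1}\mE\bigl(z_t(\lambda)-tf(\lambda)\bigr)_+^2$.
Furthermore, $\sigma^2(\lambda)=0$ if and only if
$z_t(\lambda)\le tf(\lambda)$ almost surely for all $t$.

{\rm(b)} Suppose $F_0$ lies with positive probability in each of two sets
$\mathcal A,\mathcal B$. Suppose the quantile functions satisfy
$F^{-1}\ge\tilde F^{-1}+\gamma$ for all $F\in\mathcal A$,
$\tilde F\in\mathcal B$, with a fixed measurable $\gamma>0$ on $(0,1)$.
Then $\sigma^2(\lambda)>0$.
\end{thm}

Part (b) covers nontrivial random shifts of any fixed law, and nontrivial
random positive multiples of any law on $(0,\infty)$. In particular it
covers exponential weights with random rates. Near the vertical axis no
ordering is needed.

\begin{cor}\label{cor}
Suppose $\mu_0$ is not constant and $F_0$ is not almost surely a point
mass. Then every sufficiently small $\theta\in(0,\infty)^m$ is pure, and
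$\sigma^2>0$ on $\partial\psi(\theta)$.
\end{cor}

\section{Estimates with logarithmic losses}\label{sec:coarse}

Fix a compact $K\subset\Lambda$ and $c_0>0$ with
$K-3c_0\one\subset\Lambda$. Put $K^+=K-c_0\one+\R_+^m$. All constants may
depend on $K$.

Let $N$ be a large scale parameter. The symbol $\pl=\pl(N)$ denotes a
quantity $C(\log N)^C$ that may change from line to line. An event holds
\emph{with overwhelming probability} (w.o.p.) if it fails with probability
$O(N^{-q})$ for every $q$. The passage times below have moments that are
polynomial in $N$, so we ignore such failures inside expectations.

\begin{lem}\label{lem:conc}
Fix the environment and a set of at most $N^C$ sites. Let
$Y=\max_\pi\{b_\pi+\sum_{(x,j)\in\pi}X(x,j)\}$, where $\pi$ ranges over a
nonempty family of subsets with at most $s$ elements and the $b_\pi$ are
arbitrary constants. Then $|Y-E^\omega Y|\le\pl\sqrt s$ w.o.p., and
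$E^\omega(Y-E^\omega Y)^4\le\pl s^2$. For $k$ such variables,
$E^\omega\max_i(Y_i-E^\omega Y_i)\le\pl\sqrt{s\log 2k}$.
\end{lem}

\begin{proof}
Truncate the weights at $\pm\log^2N$. By \eqref{ass} this changes the
variables negligibly in every $L^q$. Each variable is a convex
$\sqrt s$-Lipschitz function of the truncated weights. By Talagrand's
inequality \cite{Ta} it deviates from its mean by $u\sqrt s\log^2N$ with
probability at most $Ce^{-cu^2}$. All the claims follow.
\end{proof}

\begin{lem}\label{lem:add}
For almost every environment, all $\lambda\in K^+$, and $|I|=t\le N$,
\begin{equation}\label{decay}
 G_I(v)-\lambda\cdot v\le\pl t-c_0|v|\qquad(v\in\Z_+^m).
\end{equation}
If $I$ is split into intervals $I_1,I_2$ and $|v|\le N^2$, then
\begin{gather}
 0\le G_I(v)-\max_{v_1+v_2=v}\{G_{I_1}(v_1)+G_{I_2}(v_2)\}
 \le\pl\sqrt{t+|v|},\label{addG}\\
 0\le z_I(\lambda)-z_{I_1}(\lambda)-z_{I_2}(\lambda)\le\pl\sqrt t .
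 \label{addz}
\end{gather}
\end{lem}

\begin{proof}
First, if $f(\lambda)<\infty$ then
$G_{\{0\}}(v)\le\mu_0+\lambda\cdot v$ almost surely. Suppose instead that
for some $v$ this fails by $\e$ with probability $p>0$. The function
$G_{\{0\}}-\mu_0$ is superadditive. Among $t$ layers, make the whole
displacement $kv$ in the first layer where the failure occurs, or in layer
$0$ if there is none. This gives
\[
 \mE T_t(kv)-k\lambda\cdot v\ge
 -Ct+k\bigl[\e(1-(1-p)^t)-C_v(1-p)^t\bigr].
\]
For large $t$ the right side is unbounded in $k$, which contradicts
$f(\lambda)<\infty$.

Hence $G_{\{j\}}(v)\le C+\lambda\cdot v-2c_0|v|$ for all $\lambda\in K^+$.
Now $T_I(0,v)$ is a maximum, over at most $(|v|+1)^{mt}$ choices of the
points where a path enters the layers, of sums of one-layer passage times.
By Lemma \ref{lem:conc},
\[
 G_I(v)-\lambda\cdot v\le Ct-2c_0|v|+\pl(N+|v|)\sqrt{(t+|v|)t},
\]
and \eqref{decay} follows. The same lemma and \eqref{comp} give
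\eqref{addG}. By \eqref{decay} and \eqref{elem} the maximizers in $z_I$
satisfy $|v|\le\pl t$, so \eqref{addG} implies \eqref{addz}.
\end{proof}

Thus $z_I$ is a maximum over the finite set
$V_t=\{v\in\Z_+^m:|v|\le\pl t\}$. It is convex and $\pl t$-Lipschitz in
$\lambda$. Put $e(t)=tf(\lambda)-\mE z_t(\lambda)$.

\begin{lem}\label{lem:env}
For $\lambda\in K^+$ and $t\le N$ we have $0\le e(t)\le\pl\sqrt t$. W.o.p.,
$|z_I(\lambda)-|I|f(\lambda)|\le\pl\sqrt{|I|}$ for all $I\subset[-N,N]$ and
all $\lambda\in K^+$.
\end{lem}

\begin{proof}
Take $k$ consecutive blocks of length $t$ and a maximizer $v_i$ for each.
The $v_i$ are i.i.d.\ and bounded. With probability tending to one,
$y=\lceil k\mE v_1+k^{2/3}\one\rceil$ dominates $\sum v_i$ and is within
$o(k)$ of it. By \eqref{addG} and \eqref{elem},
\[
 ktf(\lambda)\ge\mE T_{kt}(y)-\lambda\cdot y\ge k\mE z_t-o(k).
\]
So $e(t)\ge0$. Superadditivity and the definition of $f$ now give
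$e(t)/t\to0$. Summing \eqref{addz} over the lengths $2^it$ gives
$e(t)\le\pl\sqrt t$.

Bisect $I$ repeatedly. Then $z_I$ is the sum of the bounded one-layer terms
and of the differences \eqref{addz}. The terms of one generation are
independent, and the squares of their bounds sum to at most $\pl|I|$.
Hoeffding's inequality, applied to each generation, gives
$|z_I-\mE z_I|\le\pl\sqrt{|I|}$ w.o.p. Finally $z_I$ does not depend on
$\lambda_i$ once $\lambda_i\ge N^2$. So a net of polynomial size makes the
bound uniform in $\lambda$.
\end{proof}

The next lemma says that $G_I$ is nearly concave. Put
$\df_I(v)=z_I(\lambda)-G_I(v)+\lambda\cdot v\ge0$.

\begin{lem}\label{lem:hull}
Let $\lambda\in K$ and $|I|=t\le N$. Let $\nu$ be a probability measure on
$V_t$ with mean $\bar v$, and let $H=\int\df_I\,d\nu$. Then for every
lattice point $y\ge\bar v$,
\[
 \df_I(y)\le C(H+|y-\bar v|)+\pl\sqrt t .
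\]
\end{lem}

\begin{proof}
We maintain a partition of $I$ into intervals $J$, with probability
measures $\nu_J$ on $V_t$ whose means sum to $\bar v$. At most $m$ of them
are not point masses. The \emph{cost} is $\sum_J\int\df_J\,d\nu_J$, and
initially it equals $H$.

In one round, bisect each $J$ whose measure is not a point mass. Split every
$v$ in its support optimally as in \eqref{addG}, and push $\nu_J$ forward to
the two halves. The cost grows by at most $\pl\sqrt t$. Then minimize the
cost over measures with the same or smaller supports, keeping the sum of
the means fixed. This linear program has $m$ constraints besides the total
masses. So it has a solution with at most $m$ measures that are not point
masses.

After $O(\log t)$ rounds the intervals that do not carry point masses have
length at most $\sqrt t+1$, and the cost is at most $H+\pl\sqrt t$. By
\eqref{decay} and \eqref{elem}, $\df_J(v)\ge c_0|v|-\pl|J|$ and
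$\df_J(0)\le\pl|J|$. So the means of the measures on these short intervals
have total norm at most $CH+\pl\sqrt t$. Replace each of them by the point
mass at $0$. The displacements now sum to a lattice point $y'\le\bar v$ with
$|\bar v-y'|\le CH+\pl\sqrt t$. There were $O(\log t)$ bisections, so
\eqref{addG} and \eqref{addz} give $\df_I(y')\le H+\pl\sqrt t$. Conclude
with \eqref{elem}.
\end{proof}

Now fix $\lambda\in K$. A bar denotes centering and tilting:
\[
 \bar T_I(x,y)=T_I(x,y)-\lambda\cdot(y-x)-|I|f(\lambda),\qquad
 \bar z_I=z_I(\lambda)-|I|f(\lambda),
\]
and likewise for $\bar G_I$ and $\bar Z_n$. Let
$D(t,v)=-\mE\bar T_{[0,t)}(0,v)\ge0$. For $t\ge0$ and $v\in\R_+^m$ define
\[
 \delta(t,v)=\sup_{\lambda'\ge\lambda-c_0\one}
 \bigl\{t(f(\lambda)-f(\lambda'))+(\lambda-\lambda')\cdot v\bigr\}.
\]
This function is nonnegative, convex and homogeneous, hence subadditive. If
$-\theta_0$ is a subgradient of $f$ at $\lambda$, then $\theta_0\ge0$ and
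\begin{equation}\label{delta}
 \delta(1,\theta_0)=0,\qquad \delta(0,v)=c_0|v|,\qquad
 \delta(t,v)\ge c_0|v|-Ct .
\end{equation}
In particular, rounding $v$ up increases $\delta$ by at most a constant. The
set
\[
 U(t,H)=\{u:\ t\theta_0+u\ge0,\ \delta(t,t\theta_0+u)\le H\}
\]
is compact and convex and contains $\{u\ge0:|u|\le H/c_0\}$. By
\eqref{delta} and homogeneity,
\begin{equation}\label{scale}
 aU(t,H)\subset U(t',H')\qquad\text{if }t'\ge at,\ H'\ge aH .
\end{equation}

\begin{prop}\label{prop:coarse}
W.o.p., for all $I\subset[-N^2,N^2]$, $|x|\le N^3$ and $v\in\Z_+^m$, with
$t=|I|$,
\begin{equation}\label{coarse}
 -C\delta(t,v)-\pl\sqrt t\le\bar T_I(x,x+v)\le\pl\sqrt t-\tfrac12\delta(t,v),
 \qquad|\bar z_I|\le\pl\sqrt t .
\end{equation}
Also $D(t,v)\le C\delta(t,v)+\pl\sqrt t$ for $t\le N^2$.
\end{prop}

\begin{proof}
Work on the event of Lemma \ref{lem:env}, with $N^2$ in place of $N$. From
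$G_I(v)\le z_I(\lambda')+\lambda'\cdot v$ we get
$\bar G_I(v)\le\pl\sqrt t-\delta(t,v)$. By linear programming duality,
\[
 \inf_{\lambda'\ge\lambda-c_0\one}\{z_I(\lambda')+(\lambda'-\lambda)\cdot v\}
 =\max_{\nu:\ \bar v\le v}
 \Bigl\{z_I(\lambda)-\int\df_I\,d\nu-c_0|v-\bar v|\Bigr\},
\]
with $\nu$ and $\bar v$ as in Lemma \ref{lem:hull}. The left side is at
least $z_I(\lambda)-\delta(t,v)-\pl\sqrt t$. That lemma therefore gives
$\bar G_I(v)\ge-C\delta(t,v)-\pl\sqrt t$, and the bound on $D$ follows.
Finally, by Lemma \ref{lem:conc} and \eqref{delta}, w.o.p.\ for all $I,x,v$,
\[
 |T_I(x,x+v)-G_I(v)|\le\pl(N+|v|)\sqrt{t+|v|}
 \le\tfrac12\delta(t,v)+\pl\sqrt t .\qedhere
\]
\end{proof}

We write $\cG$ for the event \eqref{coarse}.

\section{A bound for the quenched variance}\label{sec:var}

\begin{prop}\label{prop:var}
There is $\beta>0$ such that the following holds for large $N$, uniformly in
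$\lambda\in K$. Let $L$ be an integer with
$(\log N)^{1/3}\le\log L\le\beta\sqrt{\log N}$. Suppose $N/2\le n\le2N$,
$v\in\Z_+^m$, $\delta(n,v)\le L\sqrt N$, and
\begin{equation}\label{good}
 D(n,v)-D(n+t,v+y)\le L\delta(t,y)+Lt/\sqrt N
 \qquad(t\ge1,\ y\in\Z_+^m).
\end{equation}
Then $\mE\Var^\omega T_n(v)\le N/L$.
\end{prop}

\begin{proof}
Suppose the conclusion fails. Fix $\eta=10^{-4}$ and $\e=\eta^3$. Note that
every $\pl$ is $L^{o(1)}$ and that $L=N^{o(1)}$. Write
$\bar T=\bar T_{[0,n)}(0,v)$.

\smallskip
{\sl Step 1. Truncation.}
On $\cG$ we have $\bar T\ge-CL\sqrt N$. So if a geodesic is cut between
layers into pieces of heights $t_i$ and displacements $v_i$, then
\begin{equation}\label{budget}
 \sum_i\delta(t_i,v_i)\le CL\sqrt N+\pl\sum_i\sqrt{t_i}.
\end{equation}
Let $\rho_0=\lceil N^{2/3}\rceil$. Cut into three pieces and use
\eqref{delta}. We see that on $\cG$ a geodesic has at most $C_1\rho_0$ sites
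in each group of layers $[i\rho_0,(i+1)\rho_0)$. Call paths from $(0,0)$ to
$(v,n-1)$ with this property \emph{admissible}. Define $M$ as $\bar T$, but
with the maximum restricted to admissible paths. Then $M=\bar T$ on $\cG$,
so $\mE\Var^\omega M\ge N/(2L)$.

Let $E_J$ denote integration over the weights in the layers $J$, with
everything else fixed. If $J$ is a union of the above groups, Lemma
\ref{lem:conc} applies with $s=C_1|J|$, whatever the other weights are:
\begin{equation}\label{slab}
 |M-E_JM|\le\pl\sqrt{|J|}\ \text{ w.o.p.},\qquad
 E_J(M-E_JM)^4\le\pl|J|^2 .
\end{equation}
The same holds for the maximum over any nonempty family of admissible paths.

\smallskip
{\sl Step 2. Choice of scales.}
Put $\rho_k=L^{20k}\rho_0$. Let $k_*$ be the last index with
$\rho_{k_*}\le N^{5/6}$, so that
\[
 k_*\ge\frac{\log N}{130\log L}\ge\frac{\log L}{130\beta^2}.
\]
Let $n_*$ be the largest multiple of $\rho_{k_*}$ not exceeding $n$. A
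\emph{$\rho$-slab} is an interval $[i\rho,(i+1)\rho)\subset[0,n_*)$. Define
\[
 \cI(\rho)=\sum_{\rho\text{-slabs }J}\mE(M-E_JM)^2 .
\]
By the Efron--Stein inequality, $\cI(\rho_k)$ is nonincreasing in $k$ and
$\mE\Var^\omega M\le\cI(\rho_{k_*})+\pl N^{5/6}$. Together with
\eqref{slab} this gives
$N/(3L)\le\cI(\rho_{k_*})\le\cI(\rho_0)\le\pl N$. Take $\beta^2<\e/260$.
Then there are consecutive scales $r=\rho_k$ and $R=L^{20}r=\rho_{k+1}$ with
\begin{equation}\label{pigeon}
 \cI(R)\ge(1-\e)\cI(r),\qquad \cI(r)\ge N/(3L).
\end{equation}
Put $r_1=L^3r$ and $r_2=L^5r$.

\smallskip
{\sl Step 3. The geodesic is narrow, and slabs can slide.}
Let $\pi$ be a maximizing path for $M$, and let $\pi_j$ be the point where
it enters layer $j$. For an $r_2$-slab $J'=[j_0,j_0+r_2)$ set
\[
 H_{J'}=\max_{0\le s<r_2}\bigl\{\delta(s,\pi_{j_0+s}-\pi_{j_0})
 +\delta(1,\pi_{j_0+s+1}-\pi_{j_0+s})\bigr\}.
\]
Cut each $J'$ at its maximizing $s$. By \eqref{budget},
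$\sum_{J'}H_{J'}\le\pl N/\sqrt{r_2}$ on $\cG$. By \eqref{delta} and
\eqref{scale}, every site $(x,j_0+s)$ of $\pi$ in $J'$ satisfies
\[
 x-\pi_{j_0}-s\theta_0\in U(r_2,2H_{J'}+C).
\]
Choose $u^*\in U(r_2,L^3\sqrt{r_2})$ with the largest value of $h=|u^*_1|$.
Then $h\ge1$. Call $J'$ \emph{wide} if
$|(x-\pi_{j_0}-s\theta_0)_1|>h$ for some site of $\pi$ in $J'$. We have
shown that
\begin{equation}\label{wide}
 \sum_{J'}\mP(J'\text{ is wide})\le\pl L^{-3}N/r_2 .
\end{equation}

Put $u=\lceil2Lu^*\rceil$, so that $|u_1|\ge Lh$. For an interval $I$, let
$\tau_I$ replace $X(x,j)$ by $X(x+u,j)$ for all $j\in I$. This map preserves
the quenched law. We claim that for every $R$-slab $I$,
\begin{equation}\label{slide}
 \mE(M-M\circ\tau_I)^2\le R/L^2 .
\end{equation}

Let $r_3=2Lr_2$, $y_2=\lceil r_3\theta_0\rceil$ and $y_1=y_2+u$. By
\eqref{scale}, $y_1,y_2\ge0$ and $\delta(r_3,y_i)\le CL^4\sqrt{r_2}$. Build
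a taller system by inserting $r_3$ fresh layers below $I$ and $r_3$ above
it, with fresh distributions and weights. Translate the weights of $I$
horizontally by $y_2$, and those of the old layers above $I$ by $y_1+y_2$.
The new system has the law of our model.

A path of the old system gives a path of the new one with the same old
weights: cross the lower insertion with displacement $y_2$ and the upper one
with displacement $y_1$. With the displacements in the opposite order, the
path collects the weights it has under $\tau_I$. Choose the better of the
two options, and the best path for it. These choices are independent of the
inserted layers. Therefore
\[
 -D(n+2r_3,v+y_1+y_2)\ge\mE\max(\bar T,\bar T\circ\tau_I)
 -D(r_3,y_1)-D(r_3,y_2).
\]
Both $\bar T$ and $\bar T\circ\tau_I$ have mean $-D(n,v)$. So
\eqref{good} and Proposition \ref{prop:coarse} give
$\mE|\bar T-\bar T\circ\tau_I|\le CL^5\sqrt{r_2}$. By \eqref{slab},
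$|M-M\circ\tau_I|\le\pl\sqrt R$ w.o.p. Since $R=L^{15}r_2$, the product of
these two bounds is at most $R/L^2$ with room to spare. This proves
\eqref{slide}.

\smallskip
{\sl Step 4. A configuration in which $M$ is almost a sum.}
Let $I$ be an $R$-slab. Let $\chi$ consist of the environment and the
weights outside $I$, and write $P_\chi,E_\chi$ for the law given $\chi$.
Under $P_\chi$, $M$ is a function of the independent weight arrays of the
$r$-slabs $i\subset I$. Let $M=\sum_SM_S$ be its Hoeffding (orthogonal)
decomposition, indexed by sets $S$ of these slabs. Write
$\phi_i=M_{\{i\}}$ and
\[
 a_i=E_\chi\phi_i^2,\qquad
 b_i=\sum_{S\ni i,\ |S|\ge2}E_\chi M_S^2,\qquad
 s_i=E_\chi(\phi_i-\phi_i\circ\tau_I)^2 .
\]
By \eqref{slab} and Jensen's inequality, $E_\chi\phi_i^4\le\pl r^2$. Summing
over all $I$ and $i$,
\[
 \cI(r)=\mE\sum(a_i+b_i),\qquad \cI(R)\le\mE\sum(a_i+\tfrac12b_i).
\]
So \eqref{pigeon} gives $\mE\sum b_i\le2\e\cI(r)$ and
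$\mE\sum a_i\ge(1-2\e)\cI(r)$. By orthogonality and \eqref{slide},
$\mE\sum s_i\le2N/L^2=o(\cI(r))$.

For a union $J$ of $r$-slabs put
\[
 a(J)=\sum_{i\subset J}a_i,\qquad
 \err(J)=\sum_{i\subset J}(b_i+s_i+\e r/L).
\]
The bounds above and \eqref{wide} show that
\[
 \mE\sum_{J'}\bigl[\err(J')+Lr_2P_\chi(J'\text{ is wide})\bigr]
 \le(8\e+o(1))\cI(r)<10\e\,\mE\sum_{J'}a(J').
\]
Hence we can fix $I$, $\chi$ and an $r_2$-slab $J'\subset I$ such that
\[
 \err(J')+Lr_2P_\chi(J'\text{ is wide})\le10\e\,a(J').
\]
Since $a(J')\le\pl r_2$, we get $P_\chi(J'\text{ is wide})=o(1)$. By
additivity we can also fix an $r_1$-slab $J\subset J'$ with
$\err(J)\le10\e\,a(J)$. From now on all probabilities are under $P_\chi$.

Let $B$ be either $J$ or $J'$. Then $a(B)\ge|B|/(10L)$, and
\[
 M=E_BM+\sum_{i\subset B}\phi_i+Q_B,\qquad E_\chi Q_B^2\le10\e\,a(B).
\]
The $\phi_i$ are independent and centered, and
$\sum_{i\subset B}E_\chi\phi_i^4/a(B)^2\le\pl/L\to0$. By Lyapunov's theorem,
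$a(B)^{-1/2}\sum\phi_i$ is asymptotically standard normal. Let $M^B$ be $M$
with the weights in $B$ resampled. Chebyshev's inequality for the terms
$Q_B$ now gives, for large $N$,
\begin{equation}\label{anti}
 P_\chi\bigl(|M-M^B|\le\eta\sqrt{a(B)}\bigr)\le2\eta+40\eta=42\eta .
\end{equation}
On the other hand $E_JM$ is unchanged by $\tau_J$. So the $L^2$ norm of
$M-M\circ\tau_J$ is at most $3\sqrt{10\e\,a(J)}$, and
\begin{equation}\label{inv}
 P_\chi\bigl(|M-M\circ\tau_J|>\eta\sqrt{a(J)}\bigr)\le90\eta .
\end{equation}

\smallskip
{\sl Step 5. There are no ties between corridors.}
Given an offset $o$, divide the sites $(x,j_0+s)$ of $J'$ into the corridors
\[
 \bigl\{(x-s\theta_0)_1-o\in[kLh,(k+1)Lh)\bigr\},\qquad k\in\Z .
\]
Let $M_k$ be the maximum over admissible paths that stay in corridor $k$
while in $J'$, with $M_k=-\infty$ if there are none. Put $M^*=\max_kM_k$.
Suppose $J'$ is not wide and $o$ is uniform on $[0,Lh)$. Then $\pi$ meets
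two corridors with probability at most $2/L$. So we can fix $o$ with
$P_\chi(M\ne M^*)=o(1)$.

Let $g=\eta\sqrt{a(J')}$. Say that there is a \emph{tie} if two different
corridors have $M_k\ge M^*-g$. Condition on the weights outside $J'$, which
makes the $M_k$ independent. Color the corridors with two colors, let
$Y_1,Y_2$ be the maxima over the color classes, and let $(Y_1',Y_2')$ be an
independent copy. Then $\max(Y_1,Y_2')$ and $\max(Y_1',Y_2)$ are independent
copies of $M^*$. They are within $g$ of each other whenever
$|Y_1-Y_2|\le g$ and $|Y_1'-Y_2'|\le g$. So the square of the conditional
probability of $|Y_1-Y_2|\le g$ is at most the conditional probability that
two independent copies of $M^*$ are within $g$.

If there is a tie, a uniformly random coloring gives $|Y_1-Y_2|\le g$ with
probability at least $1/2$. By Jensen's inequality and \eqref{anti} for
$B=J'$,
\[
 P_\chi(\text{tie})\le2\sqrt{42\eta+o(1)}\le14\sqrt\eta .
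\]

\smallskip
{\sl Step 6. The contradiction.}
Display the dependence on the weight array $\xi$ of $J$. Let $\xi',\xi''$ be
independent copies of $\xi$, and let $k^*$ be a best corridor for $\xi''$.
Only polynomially many $M_k$ are finite. By \eqref{slab}, w.o.p.\ each of
them satisfies
\[
 |M_k(\xi)-M_k(\xi'')|\le\pl\sqrt{r_1}<g/2,
\]
because $g\ge\eta\sqrt{Lr_1/10}$. If there is no tie for $\xi''$, then $k^*$
is also best for $\xi$. Hence
\[
 P_\chi\bigl(M(\xi)\ne M_{k^*}(\xi)\bigr)\le15\sqrt\eta .
\]
The same bound holds with $\xi'$ or $\tau_J\xi$ in place of $\xi$.

Condition on $\xi''$ and on the weights outside $J$. Since $|u_1|\ge Lh$,
the variables $M_{k^*}(\xi)$ and $M_{k^*}(\tau_J\xi)$ depend on disjoint
sets of weights. So this pair has the same law as
$(M_{k^*}(\xi),M_{k^*}(\xi'))$. Comparing \eqref{inv} with \eqref{anti} for
$B=J$, we find
\[
 1-90\eta\le42\eta+60\sqrt\eta .
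\]
This is false for $\eta=10^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

Write $\e_n$ for a quantity $Ce^{-c\sqrt{\log n}}$. It absorbs powers of
$\log n$ after a change of constants.

\begin{lem}\label{lem:fine}
Uniformly in $\lambda\in K$, $e(N)\le\e_N\sqrt N$ and
$\mE(Z_N-z_N)^2\le\e_NN$.
\end{lem}

\begin{proof}
Put $\Gamma=\lfloor\exp(\beta\sqrt{\log N}/(16m+8))\rfloor$ and
\[
 L=\Gamma^{16m+8},\quad k=\Gamma^4,\quad r=\lfloor N/\Gamma^4\rfloor,\quad
 H=\sqrt N/\Gamma,\quad \cW=U(kN,\Gamma\sqrt{kN}).
\]
For $N/2\le t\le N$, let $Y$ be the maximum of $\bar T_{[0,t)}(x,y)$ over
lattice points $x\le y$ with $x\in2\cW$ and $y-t\theta_0\in2\cW$. We first
show that
\begin{equation}\label{upper}
 \mE\bigl(Y-\bar z_{[-r,t+2r)}\bigr)_+\le CH .
\end{equation}

By \eqref{scale}, $2\cW\subset4\Gamma^8U(r,H)$. A convex body $U\subset\R^m$
contains a translate of $(U-U)/(m+1)$. So $2\cW$ can be covered by
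$C\Gamma^{8m}$ translates of $U(r,H)$, and also of $-U(r,H)$. After
rounding, we obtain deterministic sets of at most $C\Gamma^{8m}$ lattice
points $x_0$ and $y_0$ with the following property. For every $x,y$ in the
definition of $Y$ there are $x_0\le x$ and $y_0\ge y$ with
\[
 \delta(r,x-x_0)\le2H,\qquad \delta(r,y_0-y)\le2H .
\]
Extend the optimal path at both ends. On $\cG$ this gives
\[
 Y\le\max_{x_0\le y_0}\bar T_{[-r,t+r)}(x_0,y_0)+CH .
\]

Fix a pair and put $\zeta_0=(t+2r,y_0-x_0)$. If
$\delta(\zeta_0)>\Gamma\sqrt N$, then on $\cG$ its passage time is below
$\bar z_{[-r,t+2r)}$. Otherwise $D(\zeta_0)\le C\Gamma\sqrt N$. In that case
choose $\zeta'=(t',y')$, either zero or with $t'\ge1$ and $y'\in\Z_+^m$, to
minimize
\[
 D(\zeta_0+\zeta')+L\delta(\zeta')+Lt'/\sqrt N .
\]
Comparison with $\zeta'=0$ gives $\delta(\zeta')\le H$ and $t'\le r$. By
minimality and the subadditivity of $\delta$, the point
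$(n,v)=\zeta_0+\zeta'$ satisfies the hypotheses of Proposition
\ref{prop:var}. Put $I=[-r,n-r)$. On $\cG$, using \eqref{addz} in the last
step,
\begin{align*}
 \bar T_{[-r,t+r)}(x_0,y_0)&\le\bar T_I(x_0,x_0+v)+CH\\
 &\le\bar z_{[-r,t+2r)}+|T_I(x_0,x_0+v)-G_I(v)|+CH .
\end{align*}
By Proposition \ref{prop:var}, the maximum of the middle term over all pairs
has mean at most $(C\Gamma^{16m}N/L)^{1/2}\le H$. This proves \eqref{upper}.

Next, on $\cG$ we have
$\bar T_{[0,kt)}(0,\lceil kt\theta_0\rceil)\ge-\pl\sqrt{kN}$. Cut its
geodesic $\pi$ once, at level $it$. Then
$\delta(it,\pi_{it})\le\pl\sqrt{kN}$, so $\pi_{it}-it\theta_0\in\cW$. The
$i$th of the $k$ pieces of $\pi$ is thus bounded by the copy of $Y$ based at
$(\lfloor it\theta_0\rfloor,it)$. It follows that
$\mE Y\ge-\pl\sqrt{N/k}\ge-H$. With $t=N-3r$, \eqref{upper} now gives
$e(N)\le CH$.

Finally take $t=N$. On $\cG$ the maximizer in $Z_N$ has
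$\delta(N,v)\le\pl\sqrt N$, so $\bar Z_N\le Y$. The variable
\[
 \bar z_{[-r,N+2r)}-\bar z_{[-r,0)}-\bar z_{[0,N)}-\bar z_{[N,N+2r)}
\]
is nonnegative, with mean at most $e(r)+e(N)+e(2r)\le CH$. So \eqref{upper}
gives $\mE(Z_N-z_N)_+\le CH$. Since $E^\omega Z_N\ge z_N$, also
$\mE|Z_N-z_N|\le CH$. On $\cG$ we have $|Z_N-z_N|\le\pl\sqrt N$, and the
second moment bound follows.
\end{proof}

The lemma implies \eqref{rate}. To construct $W$, let $\ell$ be a power of
two and put
\[
 S_n^\ell(\lambda)=\sum_{0\le i<\lfloor n/\ell\rfloor}
 \bigl(z_{[i\ell,(i+1)\ell)}(\lambda)-\mE z_\ell(\lambda)\bigr).
\]
The difference $S_n^{2\ell}-S_n^\ell$ consists of at most one leftover block
and at most $n/\ell$ centered independent copies of
\[
 \Delta=z_{[0,2\ell)}-z_{[0,\ell)}-z_{[\ell,2\ell)} .
\]
We have $0\le\Delta\le\pl(\ell)\sqrt\ell$ and $\mE\Delta\le2e(\ell)$. Hence
$\mE\Delta^2\le\e_\ell\ell$. Also $\Delta$ is $\pl(\ell)\ell$-Lipschitz in
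$\lambda$. With $\|\cdot\|$ the supremum norm on $K$, it follows that
\begin{equation}\label{level}
 \mE\|S_n^{2\ell}-S_n^\ell\|\le\e_\ell\sqrt n+\pl(\ell)\sqrt\ell .
\end{equation}
Indeed, on a net of mesh $\ell^{-2}$ this is Bernstein's inequality. Off the
net, the sum has subgaussian increments with parameter
$\sqrt{n/\ell}\,\pl(\ell)\ell\,|\lambda-\lambda'|$, and Dudley's entropy
bound adds at most $\sqrt n\,\pl(\ell)/\ell$; see \cite{BLM}. The leftover
block is covered by Lemma \ref{lem:env}. The right side of \eqref{level}
also bounds the $L^2$ norm of the difference at any fixed $\lambda$.

Let $\ell_n$ be the largest power of two below $n\exp(-(\log n)^{1/3})$, and
put $S_n=S_n^{\ell_n}$. Summing \eqref{level} over dyadic lengths gives
\begin{equation}\label{cauchy}
 \limsup_{n\to\infty}n^{-1/2}\,\mE\|S_n-S_n^\ell\|\le\e_\ell,
\end{equation}
and the analogous $L^2$ bound at fixed $\lambda$.

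For fixed $\ell$, $S_n^\ell$ is a sum of i.i.d.\ centered random functions
with bounded supremum and Lipschitz norms. So $n^{-1/2}S_n^\ell$ converges in
$C(K)$ to a centered Gaussian field, and its norm is bounded in $L^2$. By
\eqref{cauchy} these Gaussian laws form a Cauchy sequence in the Wasserstein
distance. Their limit $W$ is centered and Gaussian, and
\begin{equation}\label{field}
 n^{-1/2}S_n\Longrightarrow W\ \text{ in }C(K),\qquad
 n^{-1/2}\|S_n\|\ \text{ is uniformly integrable}.
\end{equation}
Also $n^{-1}\Var S_n(\lambda)\to\Var W(\lambda)$. The fields for different
$K$ are consistent.

Partition $[0,n)$ into $k$ blocks $J$, all of length $\ell_n$ except for a
possibly shorter last one. Put $\Sigma_n=\sum_Jz_J$. Lemmas \ref{lem:env}
and \ref{lem:fine} give
\begin{equation}\label{sigma}
 \mE\|\Sigma_n-nf-S_n\|^2=o(n).
\end{equation}
At fixed $\lambda$, bisection and \eqref{addz} give
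$0\le z_n-\Sigma_n\le\pl(n)\sqrt{kn}$. The mean of this difference is at most
$\sum_Je(|J|)\le\e_n\sqrt{kn}$. Its second moment is therefore at most
$k\e_nn=o(n)$. Combining this with Lemma \ref{lem:fine} and \eqref{sigma},
\begin{equation}\label{final}
 \mE\bigl(z_n-nf-S_n\bigr)^2+\mE\bigl(Z_n-nf-S_n\bigr)^2=o(n)
 \qquad\text{at each }\lambda\in K .
\end{equation}
Theorem \ref{thm:plane} follows from \eqref{field} and \eqref{final}. \qed

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

Suppose $\lambda\in\partial\psi(\theta)\setminus\Lambda$. Then some $v\ne0$
satisfies $(\lambda'-\lambda)\cdot v\ge0$ whenever $f(\lambda')<\infty$.
Since $f$ is nonincreasing, $v\ge0$. For $s\ge0$,
\[
 \psi(\theta+sv)=\inf_{\lambda'}\{f(\lambda')+\lambda'\cdot(\theta+sv)\}
 \ge\psi(\theta)+s\lambda\cdot v .
\]
The reverse inequality holds because $\lambda\in\partial\psi(\theta)$. This
contradicts purity, so $\partial\psi(\theta)\subset\Lambda$.

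Let $K\subset\Lambda$ be a compact convex neighborhood of
$\partial\psi(\theta)$. The function
$\varphi(\lambda)=f(\lambda)+\lambda\cdot\theta-\psi(\theta)$ is continuous
and nonnegative on $K$, and it vanishes exactly on $\partial\psi(\theta)$.
Put
\[
 R_n=T_n(v_n)-n\psi(\theta)-\min_{\partial\psi(\theta)}S_n .
\]
By \eqref{field}, and since $S_n$ depends only on the environment, the
theorem follows once we show $\mE|R_n|=o(\sqrt n)$.

For each $\lambda\in\partial\psi(\theta)$,
\[
 T_n(v_n)-n\psi(\theta)\le Z_n(\lambda)-nf(\lambda)+C .
\]
Apply \eqref{final} on a finite net of $\partial\psi(\theta)$. Then refine
the net, using \eqref{field}. This gives $\mE(R_n)_+=o(\sqrt n)$.

It remains to show $\mE R_n\ge-o(\sqrt n)$. Let $\lambda^*$ minimize
$\Sigma_n(\lambda)+\lambda\cdot(v_n-m\one)$ over $K$. By Lemma
\ref{lem:env}, $\|\Sigma_n-nf\|=o(n)$ w.o.p., and then $\lambda^*$ is
interior to $K$. In that case $v_n-m\one=\sum_J\bar v_J$, where $\bar v_J$
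is a convex combination of maximizers in $z_J(\lambda^*)$. By the
Shapley--Folkman lemma (the linear programming step in Lemma
\ref{lem:hull}), all but $m$ of the $\bar v_J$ can be taken to be maximizers
themselves. Round the others up and apply Lemma \ref{lem:hull} to them, with
$H=0$. The total displacement is at most $v_n$ and is within a constant of
it. By \eqref{addG} and \eqref{elem},
\[
 E^\omega T_n(v_n)\ge\Sigma_n(\lambda^*)+\lambda^*\cdot v_n
 -\pl(n)\sqrt{\ell_n}.
\]
With \eqref{sigma} this yields
\[
 \mE T_n(v_n)-n\psi(\theta)\ge\mE\min_K(n\varphi+S_n)-o(\sqrt n).
\]
By \eqref{field}, the last minimum differs from
$\min_{\partial\psi(\theta)}S_n$ by $o(\sqrt n)$ in $L^1$. \qed

\section{Proofs for the limiting variance}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
(a) Let $I\subset[0,n)$ have length $t$. Let $z'$ be the value of $z$ for
the $n-t$ layers left when $I$ is deleted. Take a geodesic of that shorter
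system, with the optimal displacement. Reinsert the layers $I$ with
independent weights, cross them with their own optimal displacement, and
translate the layers above by it. Taking quenched means gives
$z_n\ge z'+z_I$. Hence
\[
 \mE[z_n\mid F_j,\,j\in I]-\mE z_n\ge\bar z_I+e(n)-e(n-t).
\]
For disjoint $I$ the left sides are the orthogonal projections of
$z_n-\mE z_n$ onto mutually orthogonal subspaces. By Bessel's inequality,
\[
 \Var z_n\ge\lfloor n/t\rfloor\,
 \mE\bigl(\bar z_{[0,t)}+e(n)-e(n-t)\bigr)_+^2 .
\]
Since $e\ge0$, we have $\limsup_n[e(n)-e(n-t)]\ge0$. By \eqref{final},
$n^{-1}\Var z_n\to\sigma^2(\lambda)$, and the lower bound follows.
Conversely, suppose $\bar z_{[0,n)}\le0$ almost surely for all $n$. Then
$\mE|\bar z_{[0,n)}|=e(n)=o(\sqrt n)$, so $W(\lambda)=0$.

(b) Let $p=\mP(F_0\in\mathcal B)$ and $v=\lceil t\theta_0\rceil$. Then
$D(t,v)=o(t)$. Replace each $F_j\in\mathcal B$ by an independent sample of
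$F_0$ conditioned on $\mathcal A$. Couple the old and new weights through
the same uniform variables $\Upsilon(x,j)$. In a replaced layer each weight
increases by at least $\gamma(\Upsilon(x,j))$.

With probability tending to one, at least $pt/2$ of the first $t$ layers are
replaced. Let $q=\mP(\gamma(\Upsilon)<\e)$. A given path gains less than
$\e$ in half of the replaced layers with probability at most $2^tq^{pt/4}$.
There are at most $e^{Ct}$ paths. So for small $\e$, with probability
tending to one, every path gains at least $\e pt/4$. For large $t$ the new
value of $\bar z_{[0,t)}$ therefore has positive mean. The new environment
on $[0,t)$ is absolutely continuous with respect to the old one. Hence
$\mP(\bar z_{[0,t)}>0)>0$, and part (a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu=\mE\mu_0$. The number of paths to $\lfloor n\theta\rfloor$ grows at
an exponential rate that vanishes as $\theta\to0$. So a union bound gives
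$\limsup_{\theta\to0}\psi(\theta)\le\mu$. By \eqref{elem}, every
$\lambda\in\partial\psi(\theta)$ satisfies $\lambda\ge-C\one$. Therefore
$f(\lambda)\le\mu+o(1)$ as $\theta\to0$, uniformly over such $\lambda$.

Let $s^2>0$ be the expected variance of $F_0$. By \cite[Theorem 2.2]{LS},
whose tail hypotheses follow from \eqref{ass}, the planar shape satisfies
$\Psi(\alpha,1)=\mu+2s\sqrt\alpha+o(\sqrt\alpha)$ as $\alpha\downarrow0$.
Restricting paths to a coordinate plane gives
$f(\lambda)\ge\Psi(\alpha,1)-\alpha\lambda_i$ for each $i$ and $\alpha>0$.
So $f(\lambda)-\mu$ is bounded away from zero when $\lambda_i$ is bounded
above. It follows that all coordinates of $\lambda\in\partial\psi(\theta)$
tend to infinity as $\theta\to0$. Thus $\partial\psi(\theta)\subset\Lambda$
for small $\theta$.

Suppose $\psi$ were affine on a half-line from such a $\theta$. A
supergradient $\lambda$ at another point of the half-line would lie in
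$\partial\psi(\theta)$, and $f(\lambda-c\one)$ would be infinite for every
$c>0$. This is impossible, so $\theta$ is pure. Finally
$z_1(\lambda)\ge\mu_0$. Theorem \ref{thm:pos}(a) gives
$\sigma^2(\lambda)\ge\mE(\mu_0-f(\lambda))_+^2$, which is positive once
$f(\lambda)$ is close enough to $\mu$.
\end{proof}

\end{document}
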